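\documentclass{amsart}
\usepackage{amsmath, amsthm, amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{question}[theorem]{Question}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Q}{\mathbf Q}
\newcommand{\R}{\mathbf R}
\newcommand{\C}{\mathbf C}
\newcommand{\PP}{\mathbf P}
\newcommand{\OO}{\mathcal O}
\newcommand{\EE}{\mathcal E}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\pr}{pr}

\begin{document}

\title[Kodaira's problem up to modification and domination]
{Kodaira's problem up to bimeromorphic modification and domination
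- an obstruction in the third homotopy group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct a simply-connected compact K\"ahler manifold $X$ of dimension
$7$ such that no compact K\"ahler manifold mapping holomorphically onto a
smooth K\"ahler model of $X$ has the homotopy type of a projective manifold.
The obstruction lies in the quadratic relations among second cohomology
classes. In the simply-connected case, it is therefore detected by the
Whitehead product $\pi_2\times\pi_2\to\pi_3$. We also solve Kodaira's problem
for all K\"ahler manifolds bimeromorphic to the square of a K3 surface of
Picard number zero, where this obstruction turns out to be the only one.
\end{abstract}

\maketitle

\section{Introduction - Background and the statement of main results}

Kodaira's problem asks whether a compact K\"ahler manifold can be
{\it algebraically approximated}, that is, whether it has arbitrarily small
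projective deformations. The answer is affirmative for surfaces by Kodaira
[Ko] and for threefolds by Lin [Li], and negative from dimension $4$ on by
Voisin [Vo1]. In this note, we ask whether a counterexample can always be
cured by the usual operations of complex geometry. We shall show that it
can not, and that the reason is visible in very low degree. Our main results
are Theorems (1.4), (1.5) and (3.1). All manifolds are connected, and
subvarieties are closed analytic subsets.
\par \vskip 1pc

Let us recall the known counterexamples. Voisin's first examples are made
from a complex torus $T$ with an endomorphism, by blowing up four subtori of
$T\times T$, among which are the diagonal and the graph. They are not even
homotopy equivalent to projective manifolds. She also obtained
simply-connected examples with this property, starting in dimension $6$
[Vo1]. In [Vo2], she constructed, in each even dimension $\geq 10$, a K\"ahler
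manifold none of whose smooth bimeromorphic models has a projective homotopy
type. For examples of the first kind, which have infinite fundamental group,
Wang [Wa] found an obstruction in the cohomology jump loci of local systems.

Oguiso [Og] discovered another source of counterexamples, the following K3
automorphisms:

\begin{theorem}
{\rm (1) [Mc]} There is a K3 surface $S$ of Picard number $\rho(S)=0$ having
an automorphism $f\neq id$.

{\rm (2) [Og, Corollary 1.6, Theorem 3.4]} For any such $(S,f)$, the
characteristic polynomial of $f^*\vert H^2(S,\Q)$ is a Salem polynomial.
In particular, it is irreducible over $\Q$ and has a real root $\lambda>1$.
\end{theorem}

Blowing up the diagonal and a graph in $S\times S$, he obtained a
simply-connected K\"ahler fourfold $Z_4$ with no algebraic approximation,
and then, by taking products, such a manifold $Z_d$ in each dimension
$d\geq4$ [Og, Theorem 1.9]. His argument is by deformation theory and says
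nothing about their homotopy types.

Besides changing the bimeromorphic model, one often replaces a manifold by
another one lying over it: a blow-up, a ramified covering, a projective
bundle, or any fiber space. So the following is a very weak form of Kodaira's
problem:

\begin{question}
Let $X$ be a compact K\"ahler manifold. Are there a K\"ahler manifold $X'$
bimeromorphic to $X$ and a surjective holomorphic map $W\to X'$ from a compact
K\"ahler manifold, of any dimension, such that $W$ is homotopy equivalent to
a projective manifold?
\end{question}

We weaken the last requirement further.

\begin{definition}
For a compact manifold $W$, put
$$R(W):=\Ker\,\bigl(\Sym^2H^2(W,\Q)\longrightarrow H^4(W,\Q)\bigr)\,.$$
We call $W$ {\it quadratically projective} if there are a complex projective
manifold $Y$ and a linear isomorphism $H^2(W,\Q)\simeq H^2(Y,\Q)$ which
carries $R(W)$ onto $R(Y)$. The dimension and the fundamental group of $Y$
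are arbitrary.
\end{definition}

A manifold with the rational cohomology ring of a projective manifold is
quadratically projective. If $W$ is simply-connected, then $R(W)$ is the image
of the dual of the Whitehead product
$$\Sym^2(\pi_2(W)\otimes\Q)\longrightarrow\pi_3(W)\otimes\Q$$
(see eg. [GM]). Thus a simply-connected manifold which is not quadratically
projective does not share its Postnikov $3$-type with any projective manifold,
of whatever dimension.

The following theorem answers Question (1.2):

\begin{theorem}
There is a simply-connected compact K\"ahler manifold $X$ of dimension $7$
with the following property. Let $X'$ be any compact K\"ahler manifold
bimeromorphic to $X$, and let $W$ be any compact K\"ahler manifold admitting a
surjective holomorphic map onto $X'$. Then $W$ is not quadratically
projective. In particular, $W$ is neither homotopy equivalent nor deformation
equivalent to a projective manifold.
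\end{theorem}

In the bimeromorphic class of Oguiso's fourfold, we can decide Kodaira's
problem for every member. Let $\rho(S)=0$ and let $Z$ be a compact K\"ahler
manifold bimeromorphic to $S\times S$. The bimeromorphic map
$\pi:Z\to S\times S$ is holomorphic (Lemma (2.1)). Its {\it center} is the
subvariety of $S\times S$ over which $\pi$ is not an isomorphism.

\begin{theorem}
The following are equivalent.
\begin{enumerate}
\item $Z$ can be algebraically approximated.
\item $Z$ is homotopy equivalent to a projective manifold.
\item Some quadratically projective compact K\"ahler manifold maps
holomorphically onto $Z$.
\item The center of $\pi$ contains the graph of at most one automorphism
of $S$.
\end{enumerate}
\end{theorem}

Each of Oguiso's manifolds $Z_d$ maps onto $Z_4$, whose center contains two
graphs. So one has:

\begin{corollary}
No compact K\"ahler manifold mapping holomorphically onto $Z_4$ is
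quadratically projective. In particular, for each $d\geq4$, the
simply-connected K\"ahler $d$-fold $Z_d$ does not have the $3$-type of a
projective manifold.
\end{corollary}

Here the dimension $4$ is optimal by [Ko] and [Li]. So is, rationally, the
degree $3$, since the powers of $\PP^1$ realize every positive rank of
$\pi_2$. On the other hand, we do not claim that the dimension $7$ in Theorem
(1.4) is optimal. Also, our argument needs the map from $W$ to be holomorphic.
It does not cover dominant meromorphic maps, nor continuous maps of non-zero
degree.
\par \vskip 1pc

The idea of recording an endomorphism in the cohomology ring by blowing up its
graph is Voisin's, and its use for McMullen's automorphisms is Oguiso's.
The principle that subspaces determined by the cup product are Hodge
substructures is due to Voisin and Deligne [Vo1]. In our setting, the
cohomology ring of $W$ is unknown, so that we can not identify such subspaces
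by calculation. Instead, we study those symmetries of $R(W)$ which are close
to the identity. We show that two divisors lying over two graphs force these
symmetries to preserve one real line, the $\lambda$-eigenline, and then we
apply Galois conjugation. The second new ingredient is a $\PP^1$-fibration
over $S^3$, made by Serre's construction, which is so singular that
{\it every} smooth K\"ahler model contains two such divisors.

Section 2 contains preliminaries. The obstruction is established in Section 3.
We prove Theorem (1.5) in Section 4 and Theorem (1.4) in Section 5.

\section{Some basic properties of K3 surfaces of Picard number zero}

From now on, $S$ is a K3 surface with $\rho(S)=0$.

{\bf 1.} Put $V:=H^2(S,\Q)$ and let $\omega\in H^4(S,\Q)$ be the class of a
point. We write $vw=(v,w)\omega$ for $v,w\in V$. The form $(*,**)$ has
signature $(3,19)$. So $V_\R$ is spanned by isotropic vectors and contains a
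totally isotropic $2$-plane.

Let $f\neq id$ be an automorphism, and let $\theta\in V\otimes\Q(\lambda)$ be
an eigenvector of $f^*$ for the eigenvalue $\lambda>1$ in Theorem (1.1).
The isometry $f^*$ multiplies the holomorphic $2$-form $\sigma$ by a number of
absolute value $1$. Hence $(\theta,\theta)=(\theta,\sigma)=0$. Thus $\theta$
is a real isotropic class of type $(1,1)$.

{\bf 2.} We shall use the Hodge index theorem in the following form. Let $M$
be a compact K\"ahler manifold of dimension $n\geq2$ with a K\"ahler class
$\kappa$. Then the form $\int_Mxy\kappa^{n-2}$ on $H^{1,1}(M,\R)$ has
signature $(1,h^{1,1}(M)-1)$. In particular, two real $(1,1)$-classes with
$x^2=xy=y^2=0$ are linearly dependent.

{\bf 3.} The surface $S$ contains no curve. So its proper subvarieties are
finite and its meromorphic functions are constant. The power $S^k$ contains
no curve either. Nor does it contain a divisor, because
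$H^2(S^k,\Q)=V^{\oplus k}$ has no non-zero class of type $(1,1)$. Therefore
every non-empty Zariski open subset $U\subset S^k$ is simply-connected and
satisfies $H^2(U,\Q)=H^2(S^k,\Q)$.

For $h\in\Aut(S)$, we denote its graph by
$\Gamma_h:=\{(x,h(x))\}\subset S\times S$.

\begin{lemma}
\begin{enumerate}
\item A meromorphic map from a compact complex manifold to $S^k$ is
holomorphic.
\item A proper irreducible subvariety of $S\times S$ is a point, a fiber of
one of the two projections, or a graph $\Gamma_h$ with $h\in\Aut(S)$.
\item If $A$ is a proper irreducible subvariety of $S^3$, then
$\pr_{ij}(A)\neq S\times S$ for some $i<j$.
\end{enumerate}
\end{lemma}

\begin{proof}
Resolve the indeterminacy by blow-ups. The fibers of the resolution are
connected and projective. So they are contracted by any holomorphic map to a
space without curves. This shows (1).

Next, let $A\subset S^k\times S$ be an irreducible subvariety which is
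surjective and generically finite over $S^k$. Over some Zariski open subset,
$A$ is a connected unramified covering, hence of degree one. By (1), $A$ is
the graph of a holomorphic map $S^k\to S$. A non-constant holomorphic map
$S\to S$ is surjective. Applying what we have just shown to its transposed
graph, we see that it is an automorphism. Since $S\times S$ has neither curves
nor divisors, (2) follows.

For (3), we may assume that $\pr_{12}(A)=S\times S$. The general fiber of
$A\to S\times S$ is a proper subvariety of $S$, hence finite. So $A$ is the
graph of a map $\varphi:S\times S\to S$. The maps $\varphi(x,*)$ are homotopic
to one another. Thus they are all constant or all automorphisms. In the second
case they are all equal, because $\Aut(S)$ is discrete. So $\varphi$ depends
on only one variable, and (3) follows.
\end{proof}

\section{Salem polynomials and quadratic relations}

The aim of this section is the following criterion:

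\begin{theorem}
Let $W$ be a compact K\"ahler manifold with a surjective holomorphic map
$\pi=(p_1,p_2):W\to S\times S$. Assume that there are two different
automorphisms $h$, $h'$ of $S$ and prime divisors $A$, $A'$ of $W$ such that
$$\pi(A)=\Gamma_h\,,\qquad\pi(A')=\Gamma_{h'}\,.$$
Then $W$ is not quadratically projective.
\end{theorem}

\begin{remark}
The assumption passes from $W$ to any compact K\"ahler manifold $\tilde W$
mapping holomorphically onto $W$. Indeed, the preimage of a prime divisor of
$W$ is a divisor of $\tilde W$, and one of its components maps onto the given
divisor.
\end{remark}

Put $n:=\dim W\geq4$ and fix a K\"ahler class $\kappa$ of $W$. We first study
one projection $p=p_i:W\to S$. Its critical values form a finite set $P$.
Over the simply-connected set $S\setminus P$, the map $p$ is a differentiable
fiber bundle with connected total space. So a fiber $F$ over $S\setminus P$ is
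connected, of dimension $n-2\geq2$. Let $E\subset H^2(W,\Q)$ be the span of the
classes of the prime divisors contained in $p^{-1}(P)$. Since $W$ is K\"ahler,
$p^*$ is injective on cohomology.

\begin{lemma}
\begin{enumerate}
\item $E\cdot p^*V=0$, and the kernel of $H^2(W,\Q)\to H^2(F,\Q)$ is the direct
sum $p^*V\oplus E$.
\item Let $0\neq v\in V_\R$. If $x\in H^2(W,\R)$ is sufficiently close to
$p^*v$ and $x^2=0$, then $x\in p^*V_\R\oplus E_\R$.
\end{enumerate}
\end{lemma}

\begin{proof}
The divisors spanning $E$ are mapped to points. Hence $E\cdot p^*V=0$.
If $p^*v\in E$, then $(v,w)p^*\omega=0$ for all $w\in V$, whence $v=0$.
So the sum is direct. It clearly restricts to zero on $F$.

Conversely, assume that $x\vert F=0$. Consider the Leray spectral sequence over
$S\setminus P$. The local system $R^1p_*\Q$ is constant there, so that its
$H^1$ vanishes. Thus $x-p^*v$ restricts to zero on $W\setminus p^{-1}(P)$ for
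some $v\in H^2(S\setminus P,\Q)=V$. Such a class comes from
$H_{2n-2}(p^{-1}(P),\Q)$, that is, it lies in $E$. This shows (1).

Let us show (2). Choose a complement $C$ of $p^*V_\R\oplus E_\R$ in
$H^2(W,\R)$. By (1), $C$ is mapped isomorphically onto the image of $H^2(W,\R)$
in $H^2(F,\R)$. This image is a real Hodge substructure containing
$\kappa\vert F$. By the Hodge-Riemann relations on $F$, the form
$$b(y,y'):=\int_Fyy'\kappa^{n-4}$$
is therefore non-degenerate on $C$.

Write $x=p^*v'+e+y$ with $v'\in V_\R$, $e\in E_\R$ and $y\in C$. Then
$$0=x^2=(v',v')p^*\omega+2\,p^*v'\cdot y+y^2+e(e+2y)\,.$$
Multiply this by $y'\kappa^{n-4}$, where $y'\in C$, and apply the Gysin map
$p_*:H^{2n-2}(W,\R)\to V_\R$. The first term is mapped to $0$ by the projection
formula. So is the last one, because $E\cdot p^*V=0$. Hence
$$2\,b(y,y')\,v'=-p_*(y^2y'\kappa^{n-4})\qquad\text{for all }y'\in C\,.$$
Fix norms on these vector spaces. Since $b$ is non-degenerate, we obtain
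$\Vert y\Vert\,\Vert v'\Vert\leq c\,\Vert y\Vert^2$ with a constant $c$
independent of $x$. As $x$ tends to $p^*v$, the component $v'$ tends to
$v\neq0$ and $y$ tends to $0$. Thus $y=0$ for $x$ close to $p^*v$.
\end{proof}

We now prove Theorem (3.1) in several steps. We write $E_i$ for the space $E$
of $p_i$, and $a:=[A]$. Since $p_2=h\circ p_1$ on $A$, we have
\begin{equation}\tag{$*$}
a\cdot p_2^*v=a\cdot p_1^*h^*v\qquad\text{for all }v\in V_\R\,.
\end{equation}

\begin{claim}
$\int_Wa^2\cdot p_1^*\omega\cdot\kappa^{n-4}<0$.
\end{claim}

\begin{proof}
Let $F$ be the fiber of $p_1$ over a general point $x$. The integral is
$\int_Fa^2\kappa^{n-4}$. The map $p_2:F\to S$ is surjective, and it contracts
the non-empty divisor $A\cap F$ to the point $h(x)$. Let $\beta$ be the
pullback to $F$ of a K\"ahler class of $S$ under $p_2$. Then
$\int_F\beta^2\kappa^{n-4}>0$ and $\int_Fa\beta\kappa^{n-4}=0$, while
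$a\vert F\neq0$. So the result follows from the Hodge index theorem on $F$.
\end{proof}

Let $G\subset{\rm GL}(H^2(W,\Q))$ be the algebraic group, defined over $\Q$, of
the linear maps whose symmetric square preserves $R(W)$. Note that $xy=0$
implies $g(x)g(y)=0$ for $g\in G(\R)$.

Choose a basis of $V_\R$ consisting of isotropic vectors $v$. For each of them,
$g(p_i^*v)^2=0$. Hence, by Lemma (3.3)(2), for all $g\in G(\R)$ close to the
identity, there are linear maps $g_i:V_\R\to V_\R$ and
$e_i:V_\R\to(E_i)_\R$ such that
$$g(p_i^*v)=p_i^*g_i(v)+e_i(v)\qquad(v\in V_\R\,,\ i=1,2)\,.$$
Put $f:=h'^{-1}\circ h\neq id$.

\begin{claim}
If $g$ is close to the identity, then $g_1$ commutes with $f^*$.
\end{claim}

\begin{proof}
Applying $g$ to the relation $(*)$, we obtain
$$g(a)\cdot\bigl(p_2^*g_2(v)-p_1^*g_1(h^*v)+e_2(v)-e_1(h^*v)\bigr)=0\,.$$
Let $w\in V_\R$ and multiply this by the class
$a\cdot p_1^*w=a\cdot p_2^*(h^*)^{-1}w$. The first expression shows that this
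class annihilates $E_1$, and the second one shows that it annihilates $E_2$.
Using $(*)$ once more, we get
$$\bigl(h^*g_2(v)-g_1(h^*v),\,w\bigr)
\int_Wg(a)\cdot a\cdot p_1^*\omega\cdot\kappa^{n-4}=0\,.$$
By Claim (3.4), the integral is not zero when $g$ is close to the identity.
Thus $g_1h^*=h^*g_2$. The same argument for $A'$ gives $g_1h'^*=h'^*g_2$.
Hence $g_1$ commutes with $h^*(h'^*)^{-1}=f^*$.
\end{proof}

Let $\theta$ be the $\lambda$-eigenvector of $f^*$ as in Section 2, and let
$\theta=\theta_1,\dots,\theta_{22}$ be its Galois conjugates. By Theorem
(1.1)(2), they are eigenvectors for the $22$ different eigenvalues of $f^*$.
So they form a basis of $V_\C$.

\begin{claim}
The identity component $G(\R)^0$ preserves each line $\C\,p_1^*\theta_j$.
\end{claim}

\begin{proof}
Let $g$ be close to the identity. By Claim (3.5), $g_1(\theta)=c\theta$ for
some $c\in\R$. Thus $g(p_1^*\theta)=c\,p_1^*\theta+e$ with $e\in(E_1)_\R$.
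This class has square zero, and $(p_1^*\theta)^2=p_1^*\theta\cdot e=0$. Hence
$e^2=0$. Both $p_1^*\theta$ and $e$ are real $(1,1)$-classes of $W$. So they
are linearly dependent by the Hodge index theorem, and $e=0$ by Lemma
(3.3)(1).

It follows that the Lie algebra of $G$ preserves the line $\C\,p_1^*\theta$.
This Lie algebra is spanned by rational endomorphisms, and a rational
endomorphism preserving a line preserves all its Galois conjugates. This
implies the result.
\end{proof}

\begin{proof}[Proof of Theorem (3.1)]
Suppose that $(H^2(W,\Q),R(W))$ is identified with $(H^2(Y,\Q),R(Y))$ for a
projective manifold $Y$. In the rest of the proof, Hodge types refer to $Y$.

Let $z\in S^1$ act on $H^{p,q}(Y)$ by $z^{p-q}$. This action is real and
compatible with the cup product. So it defines a homomorphism
$S^1\to G(\R)^0$. By Claim (3.6), each $p_1^*\theta_j$ is of pure Hodge type.
The class $p_1^*\theta_1$ is real, hence of type $(1,1)$.

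Since $Y$ is projective, the Hodge structure $H^2(Y,\Q)$ has a rational
polarization $\psi$. This form is definite on real $(1,1)$-classes. So
$\psi(p_1^*\theta_1,p_1^*\theta_1)\neq0$. By Galois conjugation,
$\psi(p_1^*\theta_j,p_1^*\theta_j)\neq0$ for all $j$. On the other hand,
classes of type $(2,0)$ or $(0,2)$ are isotropic for $\psi$. Thus all
$p_1^*\theta_j$ are of type $(1,1)$, that is,
$p_1^*V_\R\subset H^{1,1}(Y,\R)$.

Let $v,w$ be a basis of a totally isotropic $2$-plane in $V_\R$. Then
$x:=p_1^*v$ and $y:=p_1^*w$ are linearly independent real $(1,1)$-classes of
$Y$. They satisfy $x^2=xy=y^2=0$ on $W$, and hence on $Y$. This contradicts
the Hodge index theorem on $Y$.
\end{proof}

\section{Bimeromorphic models of the square of a K3 surface}

In this section, we shall prove Theorem (1.5). The implications
$(1)\Rightarrow(2)\Rightarrow(3)$ are clear.

The center of $\pi$ has codimension $\geq2$, and it is the image of the zero
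divisor of the Jacobian of $\pi$. So each graph in the center is the image of a
prime divisor of $Z$. Thus $(3)\Rightarrow(4)$ follows from Theorem (3.1) and
Remark (3.2).

It remains to show $(4)\Rightarrow(1)$. Composing $\pi$ with an automorphism
of the second factor, we may assume that the center contains no graph other
than the diagonal $\Delta$. By Lemma (2.1)(2), its other components are points
and fibers of the projections.

\begin{claim}
$Z$ is the blow-up of an ideal $I\subset\OO_{S\times S}$ whose zero set lies
in the center.
\end{claim}

\begin{proof}
A K\"ahler class of $Z$ is of the form $\pi^*\beta+\sum c_j[D_j]$, where
$\beta$ is a real $(1,1)$-class and $D_j$ are the exceptional divisors. Since
the K\"ahler cone is open, we may assume that all $c_j$ are rational, and then
integral. A form representing $\beta$ has local potentials. So
$L:=\OO_Z(\sum c_jD_j)$ is positive locally over $S\times S$, hence
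$\pi$-ample. Take $l$ such that $L^{l}$ is $\pi$-very ample. The torsion free
sheaf $I:=\pi_*L^l$ coincides with $\OO$ outside the center. So it is an
ideal, and $Z$ is its blow-up.
\end{proof}

\begin{claim}
There are an integer $k\geq0$ and ideals $J_1,J_2\subset\OO_S$ with finite zero
sets such that $I$ coincides with
$$I':=I_\Delta^k\cdot\pr_1^*J_1\cdot\pr_2^*J_2$$
outside a finite subset of $S\times S$.
\end{claim}

\begin{proof}
Let $k$ be the largest integer with $I\subset I_\Delta^k$. The image of $I$ in
$I_\Delta^k/I_\Delta^{k+1}=\Sym^k\Omega_S^1$ is not zero. A Ricci-flat K\"ahler
metric on $S$ has holonomy ${\rm SU}(2)$, which acts irreducibly on
$\Sym^k\C^2$. So $\Sym^k\Omega^1_S$ is slope stable (see [Kb, Chapter V]). On
the other hand, every coherent sheaf on $S$ has degree $0$ by $\rho(S)=0$.
Thus the image of $I$ has full rank, and it is all of $\Sym^k\Omega_S^1$
outside a finite set. By Nakayama's lemma, $I=I_\Delta^k$ at all but finitely
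many points of $\Delta$.

Next, let $C=\{s\}\times S$ be a component of the center, and let
$\mathfrak m$ be the ideal of $s$. By the Nullstellensatz, there is $N$ such
that $\pr_1^*\mathfrak m^N\subset I$ at some point of $C$. By coherence, this
holds at all but finitely many points of $C$. The image of $I$ in the trivial
bundle $(\OO_S/\mathfrak m^N)\otimes_\C\OO_C$ is a subbundle outside a finite
set. It defines a meromorphic map from $C\simeq S$ to a Grassmannian, and such
a map is constant. So there is an ideal $J\supset\mathfrak m^N$ such that
$I=\pr_1^*J$ at all but finitely many points of $C$. The fibers $S\times\{s\}$
are treated in the same way. Since any two of these surfaces meet in a finite
set, the result follows.
\end{proof}

Choose a finite set $P\subset S$ containing the zero sets of $J_1$ and $J_2$,
such that $I=I'$ outside $P\times P$. Let $\mathcal S\to(\mathcal B\ni0)$ be
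the Kuranishi family of $S$. Its projective fibers are dense (see eg. [BHPV]).
Shrinking $\mathcal B$, we find a neighbourhood $U$ of $P$ and an open
embedding $U\times\mathcal B\subset\mathcal S$ over $\mathcal B$ which is the
inclusion over $0$. We extend $J_i$ to an ideal $\mathcal J_i$ on $\mathcal S$,
constant on $U\times\mathcal B$ and trivial outside $P\times\mathcal B$. On
$\mathcal S\times_{\mathcal B}\mathcal S$, put
$$\mathcal I':=\mathcal I_\Delta^k\cdot\pr_1^*\mathcal J_1\cdot
\pr_2^*\mathcal J_2\,,$$
where $\mathcal I_\Delta$ is the ideal of the relative diagonal. On
$U\times U\times\mathcal B$, this is the pullback of $I'$. So the pullback of
$I$ to $U\times U\times\mathcal B$ and the restriction of $\mathcal I'$ to the
complement of $P\times P\times\mathcal B$ glue to a coherent ideal
$\mathcal I$, whose restriction over $0$ is $I$.

Near each point, the pair
$(\mathcal S\times_{\mathcal B}\mathcal S,\mathcal I)$ is isomorphic over
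$\mathcal B$ to the product of a germ of $\mathcal B$ and a germ of
$(S\times S,I)$. On $U\times U\times\mathcal B$, this holds by construction.
At any other point, at most one of the three factors of $\mathcal I'$ is
non-trivial, and we find the germ of $I$ at a general point of $\Delta$, of a
fiber, or of $S\times S$. Since $Z$ is smooth, the blow-up $\mathcal Z$ of
$\mathcal I$ is therefore smooth and proper over $\mathcal B$, with
$\mathcal Z_0=Z$. The fiber $\mathcal Z_t$ is a blow-up of
$\mathcal S_t\times\mathcal S_t$. It is projective whenever $\mathcal S_t$ is.
This completes the proof of Theorem (1.5). \qed

\section{A bimeromorphic class in which every model is obstructed}

In this section, we shall prove Theorem (1.4). Let $(S,f)$ be as in Theorem
(1.1), and put $B:=S^3$. For $m=0,1,2,3$, consider the surface
$$\Sigma_m:=\{(x,f^m(x),f^{2m}(x))\,\vert\,x\in S\}\subset B$$
and the three submanifolds
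$$\{x_j=f^{(j-i)m}(x_i)\}\qquad(1\leq i<j\leq3)$$
containing it. Since $f$ has infinite order, we get twelve different
submanifolds $Y_1,\dots,Y_{12}$. Fix a point $o\in S$ and add three more,
$Y_{12+i}:=\{x_i=o\}$ for $i=1,2,3$. Each $\Sigma_m$ lies in exactly three of
the $Y_\nu$. Let $I$ be the ideal of $Y:=\bigcup_\nu Y_\nu$.

{\bf 1.} Let us construct $X$. Each $Y_\nu$ is isomorphic to $S\times S$, has
codimension $2$, and its normal bundle has trivial determinant. Thus
$$\Ext^2(\OO_{Y_\nu},\OO_B)=H^0(Y_\nu,\det N_{Y_\nu})=\C\,\epsilon_\nu\,,$$
where $\epsilon_\nu$ vanishes nowhere. The natural map from this space to
$H^2(\OO_B)$ is Serre dual to the restriction
$H^4(\OO_B)\to H^4(\OO_{Y_\nu})$. By the K\"unneth formula, the map
$H^4(\OO_B)\to\bigoplus_{\nu>12}H^4(\OO_{Y_\nu})$ is injective. So the images
of $\epsilon_{13},\epsilon_{14},\epsilon_{15}$ span $H^2(\OO_B)$. Hence there
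is a linear combination
$$\epsilon=\sum_{\nu\leq12}\epsilon_\nu+\sum_{\nu>12}a_\nu\epsilon_\nu
\in\Ext^2(\OO_Y,\OO_B)$$
whose image in $H^2(\OO_B)$ is zero. It comes from $\Ext^1(I,\OO_B)$, that is,
from an extension
$$0\longrightarrow\OO_B\longrightarrow\EE\longrightarrow I
\longrightarrow0\,.$$
Let $\PP(\EE)$ be the space of rank one quotients of $\EE$. It is a
$\PP^1$-bundle over $B\setminus Y$. Let $X$ be a projective resolution of the
closure of this bundle in $\PP(\EE)$. Being projective over $B$, the manifold
$X$ is K\"ahler. It is simply-connected, because $B\setminus Y$ is.

The quotient $\EE\to I$ defines a section of this $\PP^1$-bundle. Its
complement $T\to B\setminus Y$ is a principal bundle under the additive group
$\C$. The functions on $T$ which are polynomials of degree $\leq j$ on the
fibers are the sections of $\Sym^j\EE$. The coefficient of degree $j$ of such
a function is its image under $\Sym^j\EE\to I^j$.

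The key step is the following:

\begin{proposition}
Let $X'$ be a compact K\"ahler manifold bimeromorphic to $X$, and let
$q:X'\to B$ be the induced map, which is holomorphic by Lemma (2.1). Then, for
each $m$, there is a prime divisor $D_m\subset X'$ such that
$\Sigma_m\subset q(D_m)\neq B$.
\end{proposition}

\begin{proof}[Proof of Theorem (1.4), assuming Proposition (5.1)]
By Lemma (2.1)(3), for each $m$ there is a pair $i<j$ such that
$\pr_{ij}(q(D_m))$ is a proper subvariety of $S\times S$. It contains the graph
of $f^{(j-i)m}$. So it is equal to this graph by Lemma (2.1)(2). There are
four values of $m$ and only three pairs. Thus one pair $(i,j)$ occurs for two
values of $m$, and the corresponding two graphs are different. Hence
$\pr_{ij}\circ q:X'\to S\times S$ satisfies the assumption of Theorem (3.1).
By Remark (3.2), so does any compact K\"ahler manifold mapping
holomorphically onto $X'$.
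\end{proof}

In the rest of this section, we prove Proposition (5.1). The idea is that, if
there were no such divisor, then $X'$ would be determined near $\Sigma_m$ by
the functions on $T$, and there are too few of them for $X'$ to be smooth.

{\bf 2.} Suppose that there is no $D_m$ for some $m$. The manifolds $X$ and
$X'$ are isomorphic over a non-empty Zariski open subset
$U\subset B\setminus Y$, because their general fibers are smooth curves. Let
$H\subset X'$ be the closure of the section complementary to $T$. Call a prime
divisor {\it vertical} if it lies in $q^{-1}(B\setminus U)$. There are
finitely many of them, and none of their images contains $\Sigma_m$. So we can
choose $b\in\Sigma_m$ and a small polydisk $N\ni b$ which meets neither these
images nor the $Y_\nu$ not containing $\Sigma_m$. Put
$$X^\circ:=q^{-1}(N)\setminus H\,.$$
Then $X^\circ$ and $T\vert(N\setminus Y)$ are isomorphic outside subvarieties
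of codimension $\geq2$.

\begin{claim}
After shrinking $N$, there are holomorphic functions
$\varphi_1,\dots,\varphi_M$ on $T\vert(N\setminus Y)$, polynomial of bounded
degree on the fibers, such that $(q,\varphi_1,\dots,\varphi_M)$ embeds
$X^\circ$ as a closed submanifold of $N\times\C^M$.
\end{claim}

\begin{proof}
The space $H^2(q^{-1}(U),\R)$ is spanned by $H^2(U,\R)=H^2(B,\R)$ and $[H]$.
So a K\"ahler class of $X'$ is the sum of $c[H]$ with $c>0$, the pullback of a
$(1,1)$-class of $B$, and a combination of vertical divisors. Forms
representing the last two terms have smooth potentials on $q^{-1}(N)$. By the
$\partial\overline\partial$-lemma on $X'$, the line bundle $\OO(H)$ is then
positive on $q^{-1}(N)$, hence ample over $N$. After shrinking $N$, finitely
many sections of some $\OO(kH)$, including the canonical one, embed $q^{-1}(N)$
into $N\times\PP^M$. Divide them by the canonical section, and extend the
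quotients to $T\vert(N\setminus Y)$ by Hartogs' theorem.
\end{proof}

{\bf 3.} We describe $T$ near $b$. Let $z$ be a coordinate chart of $S$ at
$\pr_1(b)$. We may take $N$ to be a polydisk for the $\C^2$-valued coordinates
$$u:=z(x_1)\,,\qquad\xi:=z(f^{-m}(x_2))-z(x_1)\,,\qquad
\eta:=z(f^{-2m}(x_3))-z(x_1)\,.$$
Then $\Sigma_m=\{\xi=\eta=0\}$, and $Y\cap N$ is given by
$(\xi,\eta)\in\Pi$, where
$$\Pi:=\{\xi=0\}\cup\{\eta=0\}\cup\{\xi=\eta\}\subset\C^2\times\C^2\,.$$

On the Stein manifold $N$, the class $\epsilon_\nu$ of $\{\xi=0\}$ defines the
Koszul extension
$$0\longrightarrow\OO\longrightarrow\OO\alpha_1\oplus\OO\alpha_2
\longrightarrow(\xi_1,\xi_2)\longrightarrow0\,,\qquad\alpha_i\mapsto\xi_i\,,$$
in which $\xi_2\alpha_1-\xi_1\alpha_2$ is a unit $c$ of the subsheaf $\OO$.
The associated $\C$-bundle has the fiber coordinate $t_i=\alpha_i/\xi_i$ over
$\{\xi_i\neq0\}$, with the transition function
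$$t_1-t_2=\frac{c(u,\xi,\eta)}{\xi_1\xi_2}\,.$$
The middle term of the extension is free. So, by Hartogs' theorem, this bundle
has the following property, near any point of $\{\xi=0\}$:

\medskip
\noindent $(**)$ {\it If a holomorphic function is a polynomial of degree $j$
on the fibers, then its leading coefficient vanishes to order at least $j$
along $\{\xi=0\}$.}
\medskip

The same holds for $\eta$ and $\xi-\eta$ in place of $\xi$, and
$T\vert(N\setminus Y)$ is the sum of these three $\C$-bundles. It is covered by
eight charts, obtained by choosing one non-zero coordinate of each of $\xi$,
$\eta$, $\xi-\eta$. We denote by $t$ the fiber coordinate in a chart. It is a
meromorphic section of $\EE$ over $N$. Each $\varphi_l$ extends to a section
of the reflexive hull of $\Sym^k\EE$ over $N$. So the coefficients of
$\varphi_l$, as a polynomial in $t$, are meromorphic on $N$.

The $7$-form
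$$\Omega:=du_1\wedge du_2\wedge d\xi_1\wedge d\xi_2\wedge d\eta_1\wedge
d\eta_2\wedge dt$$
does not depend on the chart. It extends to a holomorphic form on $X^\circ$ by
Hartogs' theorem.

{\bf 4.} Next we rescale. Let $\mathcal T$ be the $\C$-bundle over
$$\{(s,u,\xi,\eta)\,\vert\,s\in\C\,,\ (u,s\xi,s\eta)\in N\,,\
(\xi,\eta)\notin\Pi\}$$
defined by the same transition functions as $T$, except that the three units
$c(u,\xi,\eta)$ are replaced by $c(u,s\xi,s\eta)$. Since the denominators are
quadratic, the formula
$$\mu(s,u,\xi,\eta,t):=(u,\,s\xi,\,s\eta,\,s^{-2}t)$$
defines a map from $\mathcal T\setminus\{s=0\}$ to $T$. The connected divisor
$T_0:=\{s=0\}$ of $\mathcal T$ is again a sum of three Koszul bundles. So it
satisfies $(**)$ along each of the three planes of $\Pi$.

A holomorphic function $\psi$ on $T_0$, polynomial of bounded degree in $t$,
has {\it weight} $w$ if
$$\psi(u,r\xi,r\eta,r^{-2}t)=r^w\psi(u,\xi,\eta,t)\qquad
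\text{for all }r\in\C^\times\,.$$

\begin{claim}
There is no non-zero function of negative weight. For fixed $u$, any two
functions of weight $0$ are algebraically dependent.
\end{claim}

\begin{proof}
Fix $u$, and let $\psi\neq0$ be of weight $w\leq0$ and of degree $j$ in $t$.
Its leading coefficient $p(\xi,\eta)$ is holomorphic on $\C^4\setminus\Pi$ and
homogeneous of degree $w+2j\leq2j$. So it is a polynomial. By $(**)$, it
vanishes to order at least $j$ along the three planes.

Put $Q:=\xi_1\eta_2-\xi_2\eta_1$. The quadric $\{Q=0\}$ is swept out by the
planes $\ell\times\ell$, where $\ell\subset\C^2$ is a line through the origin.
Each $\ell\times\ell$ meets $\Pi$ in three different lines. If $j\geq1$, then
$\deg p<3j$, so that $p$ vanishes on each $\ell\times\ell$. Thus $Q$ divides
$p$. The quotient $p/Q$ has degree at most $2(j-1)$ and vanishes to order at
least $j-1$ along the three planes. By induction, $p$ is a constant multiple
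of $Q^j$, and $w=0$.

It follows also that the functions of weight $0$ and of degree $\leq j$ form a
vector space of dimension at most $j+1$. The number of monomials of degree
$\leq d$ in two functions grows quadratically in $d$. So they can not be
linearly independent for large $d$.
\end{proof}

\begin{proof}[Proof of Proposition (5.1)]
We may assume that no $\varphi_l$ is zero. Each $\mu^*\varphi_l$ is meromorphic
along $T_0$. Write
$$\mu^*\varphi_l=s^{w_l}\bigl(\psi_l+O(s)\bigr)\,,$$
where $\psi_l$ is a non-zero holomorphic function on $T_0$. Since
$$\mu(r^{-1}s,u,r\xi,r\eta,r^{-2}t)=\mu(s,u,\xi,\eta,t)\,,$$
the function $\psi_l$ has weight $w_l$. Thus $w_l\geq0$ by Claim (5.3). So, by
Claim (5.2), $\mu$ extends to a holomorphic map
$$\mu:\mathcal T\longrightarrow X^\circ\subset N\times\C^M\,.$$
On $T_0$, the non-zero components of this map are $u$ and those $\psi_l$ which
have weight $0$. By Claim (5.3) again, the differential of $\mu\vert T_0$ has
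rank at most $2+1=3$. Hence the differential of $\mu$ has rank at most $4$ at
each point of $T_0$.

Restrict $\mu$ to the $7$-dimensional submanifold $\{\xi_1=1\}$ of a chart of
$\mathcal T$. We obtain a map between two manifolds of dimension $7$, whose
differential has corank at least $3$ along $\{s=0\}$. So its Jacobian
determinant is divisible by $s^3$. Since $\Omega$ is holomorphic on $X^\circ$,
the form $\mu^*\Omega$ is divisible by $s^3$ as well. However, by the
definition of $\mu$, on this submanifold we have
$$\mu^*\Omega=s^{3}\cdot s^{-2}\,du_1\wedge du_2\wedge ds\wedge d\xi_2\wedge
d\eta_1\wedge d\eta_2\wedge dt\,,$$
which vanishes only to order one along $\{s=0\}$. This contradiction proves
Proposition (5.1), and therefore Theorem (1.4).
\end{proof}

\end{document}
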